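\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\Jin}{J_{\mathrm{in}}}
\newcommand{\Jout}{J_{\mathrm{out}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\title{No zero-crossings for random polynomials: a proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n$ be a polynomial of degree $n$ whose coefficients are independent
centered normal variables, with variances regularly varying of order
$\alpha\in\RR$. Dembo and Mukherjee proved that $Q_n$ keeps its sign on $[0,1]$,
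on $(1,\infty)$ and on $[0,\infty)$ with probabilities $n^{-b_\alpha+o(1)}$,
$n^{-b_0+o(1)}$ and $n^{-b_\alpha-b_0+o(1)}$. For even $n$, under an extra
condition on the variances, they obtained $n^{-2b_\alpha-2b_0+o(1)}$ on $\RR$.
We prove these four statements by one short argument, which does not need the
extra condition. It couples $Q_n$ with two independent power series that are
exactly stationary after a change of variable, and absorbs the coupling error
by shifting the coefficients.
\end{abstract}

\section{Introduction}

The real zeros of the random polynomial
\begin{equation}
Q_n(x)=\sum_{i=0}^n a_ix^i
\end{equation}
have been studied since the work of Littlewood and Offord \cite{LO} and Kac
\cite{K}. This paper concerns the event that there are none in a given set
$J\subseteq\RR$, as measured by the persistence probability
\begin{equation}
p_J(n)=\PP(Q_n<0\text{ on }J).
\end{equation}
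For centered i.i.d.\ coefficients with all moments finite, Dembo, Poonen, Shao
and Zeitouni \cite{DPSZ} showed that $p_\RR(2n)$ decays like a universal power
of $n$. Schehr and Majumdar \cite{SM} predicted the powers for normal
coefficients of variance $i^\alpha$. Dembo and Mukherjee
\cite[Theorem 1.3]{DM} established them for regularly varying variances, and
our aim is a simpler proof of their theorem.

\subsection{Persistence exponents for random polynomials}

We write $\pm J:=J\cup(-J)$. For $\beta>-1$ and i.i.d.\ standard normal
$\{\xi_i\}$, define on $(-1,1)$ the random analytic function
\begin{equation}\label{fdef}
f_\beta(x):=\sum_{i=0}^\infty\tau_{\beta,i}\,\xi_ix^i,\qquad
\tau_{\beta,i}:=\Big(\frac{\Gamma(i+\beta+1)}{\Gamma(\beta+1)\,i!}\Big)^{1/2}
\sim\frac{i^{\beta/2}}{\sqrt{\Gamma(\beta+1)}}.
\end{equation}
This is the real version of the hyperbolic Gaussian analytic function. The
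stationarity in the next lemma is an instance of its well-known M\"obius
invariance (see \cite[Chapter 2]{HKPV}).

\begin{lem}\label{stat}
The process $Y^{(\beta)}_t:=\cosh(t/2)^{-(\beta+1)}f_\beta(\tanh(t/2))$,
$t\in\RR$, is stationary, of covariance $\sech((t-s)/2)^{\beta+1}$. The limit
\begin{equation}\label{bdef}
b_\beta:=-\lim_{t\to\infty}\frac1t\log\PP\big(Y^{(\beta)}<0\text{ on }[0,t]\big)
\end{equation}
exists, is finite, and is unchanged if $<$ is replaced by $\le$. If
$t\to\infty$ and $0\le s=o(t)$, then
\[
\PP\big(Y^{(\beta)}<0\text{ on }[s,t]\big)=e^{-(b_\beta+o(1))t},\qquad
\PP\big(Y^{(\beta)}<0\text{ on }\pm[s,t]\big)=e^{-(2b_\beta+o(1))t}.
\]
\end{lem}

Thus $b_\beta$ is the exponent of \cite{DM}. As is done there, we set
$b_\beta:=0$ for $\beta\le-1$ and $T_n:=\log n$. A sequence $L(\cdot)\ge0$ is
slowly varying if it is eventually positive and
$L(\lfloor\mu i\rfloor)/L(i)\to1$ for each $\mu>0$.

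\begin{teo}\label{poly}
Let $\{a_i\}$ be independent centered normal variables of variances
$\sigma_0^2=1$ and $\sigma_i^2=i^\alpha L(i)$, $i\ge1$, where $\alpha\in\RR$
and $L(\cdot)$ is slowly varying. Then, as $n\to\infty$:
\begin{enumerate}
\item[\rm(a)] $p_{[0,1]}(n)=n^{-b_\alpha+o(1)}$,\quad
$p_{(1,\infty)}(n)=n^{-b_0+o(1)}$\quad and\quad
$p_{[0,\infty)}(n)=n^{-b_\alpha-b_0+o(1)}$;
\item[\rm(b)] $p_\RR(2n)=n^{-2b_\alpha-2b_0+o(1)}$.
\end{enumerate}
\end{teo}

\begin{remark}
In \cite{DM}, part (b) requires in addition that $n|L(n+1)/L(n)-1|\to0$.
Ghosal and Mukherjee \cite{GM} removed this condition for $\alpha>-1$ and
positive variances. Their much longer argument also covers nonnormal
coefficients, which ours does not. For $\alpha\le-1$ the removal appears to be
new.
\end{remark}

\subsection{Stability of persistence probabilities under coupling}

Our main tool compares two processes on the same probability space. Each comes
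in $N$ pieces, and $\{X<0\}$ denotes the event that every piece $X_k$ is
negative throughout its domain.

\begin{lem}\label{stab}
For $1\le k\le N$, let $X_k$ and $\wX_k$ be continuous random functions on a
compact set $K_k\subset\RR$, and put
$S:=(\sum_k\sup_{K_k}|X_k-\wX_k|^2)^{1/2}$. Suppose that $G_1,\dots,G_N$ are
i.i.d.\ standard normal, that $(X,G)$ is centered and jointly Gaussian, and
that for some $c>0$,
\begin{equation}\label{push}
\EE[X_k(x)G_l]\ge c\,1_{\{k=l\}}\qquad\text{for all $k,l$ and $x\in K_k$}.
\end{equation}
Then, for every $\delta\in(0,1)$,
\begin{equation}\label{stabeq}
\PP(\wX<0)\le e^{4\delta N}\,\PP(X<0)^{1-\delta}
+\PP\big(S>c\,\delta^2\sqrt N\big).
\end{equation}
\end{lem}

\begin{remark}
Condition \eqref{push} says that lowering $G_k$ lowers the $k$th piece and
raises no other. The cost of one deterministic shift is bounded by a change of
measure and H\"older's inequality, as in Aurzada and Dereich \cite{AD}. We
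combine that bound with the observation that $e^{2\delta N}$ deterministic
shifts are enough to dominate every small random error. For other continuity
results on persistence, in terms of correlations or of spectral measures, see
\cite[Theorem 1.6]{DM} and \cite{FFM}. Neither is used here.
\end{remark}

\subsection{Theorem \ref{poly}: Proof outline and tools}

As in \cite{DPSZ,DM}, the exponents come from four intervals adjacent to $1$
and $-1$. On the two inner ones, $Q_n$ is governed by the first half of its
coefficients, and on the two outer ones by the second half (a fact also
exploited in \cite{GM}). We build $f_\alpha$ from the first half and an
independent $f_0$ from the second half, read backwards. Lemma \ref{stab},
applied in both directions, shows that replacing $Q_n$ by these series does
not change the exponent, which Lemma \ref{stat} then identifies. The rest of
the line costs a constant factor per unit of arc length of the normalized
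curve $x\mapsto(\sigma_ix^i)_i$, and this length is $o(\log n)$.

Several parts of the proof in \cite{DM} thereby disappear. The four intervals
need no decorrelation estimates, since the two series are independent and each
of them treats both signs of $x$ as one stationary process. The second order
estimates of correlation functions, and the continuity theorem which they
feed, are replaced by one bound on individual coefficients and
Lemma \ref{stab}. The cases $\alpha=-1$ and $\alpha<-1$ are handled together,
by the Cauchy--Schwarz inequality.

We use only the following classical facts.
\begin{itemize}
\item \emph{Slepian's inequality} \cite[Theorem 2.2.1]{AT}, in this form. For a
continuous centered Gaussian process $Y$ of nonnegative covariance and compact
sets $I,I'$, the events $\{Y<0\text{ on }I\}$ and $\{Y<0\text{ on }I'\}$ are
nonnegatively correlated.
\item \emph{The Borell--TIS inequality} \cite[Theorem 2.1.1]{AT}. If $S$ is the
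supremum of a continuous centered Gaussian process on a compact set, with
variances at most $v$, then $\PP(S>\EE S+z)\le e^{-z^2/(2v)}$ for $z>0$.
\item \emph{Harris's inequality} \cite[Theorem 2.1]{EPW}. Two events that are
decreasing in the same finite family of independent real variables are
nonnegatively correlated.
\item \emph{Pr\'ekopa's theorem} \cite{P}. Marginals of a log-concave function
on $\RR^d$ are log-concave.
\item \emph{Uniform convergence and Potter's bound}
\cite[Theorems 1.2.1, 1.5.6 and 1.9.5]{BGT}. Let $\{\rho_i\}_{i\ge0}$ be slowly
varying and write $r=(i+1)/m$. As $m\to\infty$, we have $\rho_i/\rho_m\to1$
uniformly for $r$ in compact subsets of $(0,\infty)$. For each $\theta>0$, also
$\rho_i/\rho_m\le C_\theta(r^\theta+r^{-\theta})$ for all large $m$ and all
$i\ge0$. (The finitely many $i$ that are usually excluded affect only
$C_\theta$.)
\end{itemize}
Using uniform convergence for $r\in[1/M,M]$ and Potter's bound with $\theta/2$
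for the other $r$, then letting $M\to\infty$, we get for each $\theta>0$ that
\begin{equation}\label{sv}
|\rho_i/\rho_m-1|\le o(1)\,(r^\theta+r^{-\theta})
\qquad\text{as $m\to\infty$, uniformly in $i\ge0$}.
\end{equation}

Section \ref{sec2} contains the proofs of Lemmas \ref{stat} and \ref{stab}. In
Section \ref{sec3} we deduce Theorem \ref{poly} from three estimates, which are
proved in Section \ref{sec4}.

\section{Proofs of Lemmas \ref{stat} and \ref{stab}}\label{sec2}

\subsection{Proof of Lemma \ref{stat}}

The binomial series gives $\EE[f_\beta(x)f_\beta(y)]=(1-xy)^{-(\beta+1)}$, so
the stated covariance follows from
\[
1-\tanh(s/2)\tanh(t/2)=\frac{\cosh((t-s)/2)}{\cosh(s/2)\cosh(t/2)}.
\]
Let $q(t)$ be the probability in \eqref{bdef}. It is nonincreasing, positive for
small $t$ by path continuity, and satisfies $q(s+t)\ge q(s)q(t)$ by Slepian's
inequality. Hence $q>0$, and by Fekete's lemma the limit exists and is finite.
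The maximum of $f_\beta$ on a compact interval is $\xi_0$ plus a variable
independent of $\xi_0$. It is thus a.s.\ nonzero, so $<$ and $\le$ give the same
$q$. The probability for $[s,t]$ is $q(t-s)$. By Slepian's inequality again, the
one for $\pm[s,t]$ lies between $q(2t)$ and $q(2t)/q(2s)$, where
$q(2s)\ge q(1)^{2s+1}=e^{-o(t)}$. \qed

\subsection{Proof of Lemma \ref{stab}}

Dividing both processes by $c$, we may take $c=1$. Let $\mathcal M$ be the set
of $m\in\mathbb Z_{\ge0}^N$ with $\sum_km_k^2\le\delta^2N$. Since
$m_k\le m_k^2$,
\[
|\mathcal M|\le\sum_{m\in\mathbb Z_{\ge0}^N}e^{\delta N-\sum_km_k/\delta}
=e^{\delta N}\Big(1+\frac1{e^{1/\delta}-1}\Big)^N\le e^{2\delta N}.
\]
For $m\in\mathcal M$ let $H_m:=\delta\sum_k(m_k+1)G_k$, whose variance $v_m$ is
at most $4\delta^2N$, and let
\[
A_m:=\big\{X_k(x)<\EE[X_k(x)H_m]\text{ for all $k$ and $x\in K_k$}\big\}.
\]
Suppose that $\wX<0$ and $S\le\delta^2\sqrt N$. Then the vector with entries
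$m_k=\lfloor\delta^{-1}\sup_{K_k}|X_k-\wX_k|\rfloor$ belongs to $\mathcal M$,
and $X_k<\delta(m_k+1)$ on $K_k$ for each $k$. In view of \eqref{push}, this
shows that
\[
\{\wX<0\}\cap\{S\le\delta^2\sqrt N\}\subseteq\bigcup_{m\in\mathcal M}A_m.
\]
Now fix $m\in\mathcal M$. Weighting $\PP$ by $e^{-H_m-v_m/2}$ keeps $X$
Gaussian with the same covariance, and gives $X_k(x)$ the mean
$-\EE[X_k(x)H_m]$. So, by H\"older's inequality,
\[
\PP(A_m)=\EE\big[1_{\{X<0\}}e^{-H_m-v_m/2}\big]
\le\PP(X<0)^{1-\delta}\big(\EE e^{-H_m/\delta}\big)^\delta
\le\PP(X<0)^{1-\delta}e^{2\delta N}.
\]
Summing over $m\in\mathcal M$ yields \eqref{stabeq}. \qed

\section{Proof of Theorem \ref{poly}}\label{sec3}

From now on $n$ is large, and $c,C$ are positive finite constants that depend
only on the sequence $\{\sigma_i\}$ and may change from line to line. Set
\[
x_k:=1-2^{-k},\qquad I_k:=[x_{k-1},x_k],\qquad
k_0:=\lceil\log\log T_n\rceil,\qquad
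k_1:=\lfloor\log_2(nT_n^{-3/2})\rfloor.
\]
The intervals that matter are $\Jin:=[x_{k_0},x_{k_1}]$ and
$\Jout:=[1/x_{k_1},1/x_{k_0}]$, and their reflections.

\subsection{The negligible intervals}

Let $v(x):=(\sigma_ix^i)_{i=0}^n$ and $u(x):=v(x)/|v(x)|$, where $|\cdot|$ is
the Euclidean norm. For an interval $I\subseteq[0,\infty)$, put
\[
\ell_n(I):=\int_I|u'(x)|\,dx.
\]
Edelman and Kostlan \cite{EK} used this arc length to compute the mean number
of real zeros. It also bounds the cost of forbidding them.

\begin{lem}\label{add}
There is $c\in(0,1)$ such that for any interval $I\subseteq[0,\infty)$ and any
finite, possibly empty, union of intervals $J\subseteq[0,\infty)$,
\[
p_{J\cup I}(n)\ge c^{1+\ell_n(I)}p_J(n)
\qquad\text{and, for even $n$,}\qquad
p_{\pm(J\cup I)}(n)\ge c^{1+\ell_n(I)}p_{\pm J}(n).
\]
\end{lem}

\begin{lem}\label{length}
We have $\ell_n(I)=o(T_n)$ when $I$ is $[0,x_{k_0}]$, $[x_{k_1},1/x_{k_1}]$ or
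$[1/x_{k_0},\infty)$. If $\alpha\le-1$, then also $\ell_n(\Jin)=o(T_n)$.
\end{lem}

\subsection{The coupling}

Take two independent sequences $\{\xi_i\}_{i\ge0}$ and $\{\xi_i^*\}_{i\ge0}$ of
i.i.d.\ standard normal variables, and realize the coefficients of $Q_n$ as
\[
a_i=\sigma_i\xi_i\quad(0\le i\le n/2),\qquad
a_{n-i}=\sigma_{n-i}\xi_i^*\quad(0\le i<n/2).
\]
Let $f_0^*(x):=\sum_i\xi^*_ix^i$. If $\alpha>-1$, let $f_\alpha$ be given by
\eqref{fdef}, and note that $\rho_i:=\sigma_i/\tau_{\alpha,i}$ is slowly
varying. For $k_0<k\le k_1$ and $x\in\pm I_k$, define the \emph{inner pieces}
(only when $\alpha>-1$)
\begin{equation}\label{inner}
X_k(x):=2^{-k(\alpha+1)/2}\,\frac{Q_n(x)}{\rho_{2^k}},\qquad
\wX_k(x):=2^{-k(\alpha+1)/2}f_\alpha(x),
\end{equation}
and the \emph{outer pieces} (for every $\alpha$)
\begin{equation}\label{outer}
X_k^*(x):=2^{-k/2}\,\frac{x^nQ_n(1/x)}{\sigma_n},\qquad
\wX_k^*(x):=2^{-k/2}f_0^*(x).
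\end{equation}

\begin{lem}\label{error}
Let $S:=(\sum_{k_0<k\le k_1}\sup_{\pm I_k}|D_k|^2)^{1/2}$, where either
$D_k=X_k-\wX_k$ for all $k$, or $D_k=X_k^*-\wX_k^*$ for all $k$. Then, for each
$\eta>0$, the probability $\PP(S>\eta\sqrt{T_n})$ decays faster than any power
of $n$.
\end{lem}

\subsection{Asymptotics for $p_J(n)$}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $J$ be $[0,1]$, $(1,\infty)$, $[0,\infty)$ or $\RR$, with $n$ even in the
last case. Let $b$ be $b_\alpha$, $b_0$, $b_\alpha+b_0$ or $2b_\alpha+2b_0$,
respectively. We must show that $p_J(n)=n^{-b+o(1)}$. Put
\[
J^\circ:=J\cap\pm(\Jin\cup\Jout)\quad\text{if }\alpha>-1,\qquad
J^\circ:=J\cap\pm\Jout\quad\text{if }\alpha\le-1.
\]
By Lemma \ref{length}, the set $(J\setminus J^\circ)\cap[0,\infty)$ consists of
at most three intervals, each with $\ell_n=o(T_n)$. Adding them one at a time by
Lemma \ref{add} gives
\[
n^{-o(1)}p_{J^\circ}(n)\le p_J(n)\le p_{J^\circ}(n).
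\]
This settles the case $J=[0,1]$, $\alpha\le-1$, in which $J^\circ$ is empty.

In the other cases, form $X$ and $\wX$ by listing the inner pieces if
$\Jin\subseteq J^\circ$, and the outer pieces if $\Jout\subseteq J^\circ$. As
domains take $\pm I_k$ when $J=\RR$, and $I_k$ otherwise. The number $N$ of
pieces lies between $cT_n$ and $CT_n$, and $\PP(X<0)=p_{J^\circ}(n)$. The
substitution $x=\tanh(t/2)$ sends $x_k$ to $t=\log(2^{k+1}-1)$, which is
$o(T_n)$ for $k=k_0$ and $(1+o(1))T_n$ for $k=k_1$. Since $f_\alpha$ and $f_0^*$
are independent, Lemma \ref{stat} gives
\begin{equation}\label{model}
\PP(\wX<0)=n^{-b+o(1)}.
\end{equation}

We next verify \eqref{push} for both $X$ and $\wX$. Let $B_k$ consist of the
$2^{k-2}$ even integers in $(2^{k-1},2^k]$. To the $k$th inner and outer pieces
attach, respectively,
\[
G_k:=|B_k|^{-1/2}\sum_{i\in B_k}\xi_i,\qquad
G_k^*:=|B_k|^{-1/2}\sum_{i\in B_k}\xi_i^*.
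\]
These variables are i.i.d.\ standard normal. For even $i$, the coefficients of
$\xi_i$ and $\xi_i^*$ in any piece are nonnegative multiples of $x^i$ or
$x^{n-i}$. They are nonnegative, because $x>0$ or $n$ is even. So all the
covariances in \eqref{push} are nonnegative. Further, if $i\in B_k$ and
$x\in\pm I_k$, then $x^i\ge(1-2^{1-k})^{2^k}\ge1/16$. Hence the coefficient of
$\xi_i$ in $\wX_k(x)$, and that of $\xi_i^*$ in $\wX^*_k(x)$, are at least
$c2^{-k/2}$. In $X_k(x)$ and $X_k^*(x)$ these coefficients are multiplied by
$\rho_i/\rho_{2^k}$ and $\sigma_{n-i}/\sigma_n$. Both ratios tend to $1$
uniformly, since $k_0\to\infty$ and $2^{k_1}=o(n)$. Summing over $i\in B_k$
gives \eqref{push}, with $c$ independent of $n$.

Thus Lemma \ref{stab} applies, and it also applies with $X$ and $\wX$
interchanged. For fixed $\delta\in(0,1)$ we obtain
\[
\PP(\wX<0)\le n^{C\delta}\,\PP(X<0)^{1-\delta}+R_n,\qquad
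\PP(X<0)\le n^{C\delta}\,\PP(\wX<0)^{1-\delta}+R_n,
\]
where $R_n$ decays faster than any power of $n$, by Lemma \ref{error}. Insert
\eqref{model} and let $n\to\infty$, then $\delta\downarrow0$. As $b$ is finite,
we conclude that $p_{J^\circ}(n)=\PP(X<0)=n^{-b+o(1)}$.
\end{proof}

\section{Proofs of Lemmas \ref{add}--\ref{error}}\label{sec4}

In the first proof we cut $I$ into pieces on which the normalized polynomial
varies little, as in \cite[Section 4]{DM}. The odd coefficients are handled by
the monotonicity argument that underlies \v Sid\'ak's inequality \cite{S}.

\begin{proof}[Proof of Lemma \ref{add}]
We begin with the second inequality, so $n$ is even. Write $a_i=\sigma_iZ_i$
for a standard normal vector $Z$, and for $x\ge0$ let
\[
U(x):=\sum_{i\text{ even}}u_i(x)Z_i,\qquad
V(x):=\sum_{i\text{ odd}}u_i(x)Z_i.
\]
Then $p_{\pm J}(n)$ is the probability of $A:=\{U+|V|<0\text{ on }J\}$.

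First, $\Var U(x)\ge c$ for all $x\ge0$. Indeed, fix an even $i_0$ such that
$\sigma_i>0$ for $i\ge i_0$. For odd $i<i_0$ we have
$v_i^2\le C(v_0^2+v_{i_0}^2)$. For odd $i\in(i_0,n)$ we have
$v_i^2\le C(v_{i-1}^2+v_{i+1}^2)$, since $\sigma_{i\pm1}/\sigma_i\to1$. Summing
gives $|v|^2\le C\sum_{i\text{ even}}v_i^2$, as claimed. Hence there is
$\eta\in(0,1)$, independent of $n$ and $x$, such that $\PP(U(x)<-5)\ge2\eta$.

We can cut $I$ into at most $1+\ell_n(I)/\eta$ intervals of arc length at most
$\eta$. So it suffices to show that
\begin{equation}\label{onearc}
p_{\pm(J\cup I)}(n)\ge\frac\eta2\,\PP(A)\qquad\text{whenever }\ell_n(I)\le\eta.
\end{equation}
For such $I$, both $\int_I|U'|$ and $\int_I|V'|$ have mean at most $\eta$.
Fixing $y\in I$, we see from Markov's inequality that the event
$B:=\{U<-4\text{ on }I\}$ satisfies
\[
\PP(B)\ge\PP(U(y)<-5)-\PP\Big(\int_I|U'|>1\Big)\ge\eta.
\]

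Next, let $\zeta$ be a nonzero linear combination of the odd coordinates of
$Z$. Viewed as a set of values of $Z$, the event $A$ is convex, and is invariant
under the simultaneous sign change of all odd coordinates. So the function
$s\mapsto\PP(A\mid\zeta=s)$ is even, and it is log-concave by Pr\'ekopa's
theorem. It is therefore nonincreasing in $|s|$, whence
$\EE[|\zeta|1_A]\le\EE|\zeta|\,\PP(A)$. Taking $\zeta=V(y)$ and $\zeta=V'(x)$,
we get
\[
\EE\Big[1_A\sup_I|V|\Big]
\le\EE\Big[1_A\Big(|V(y)|+\int_I|V'|\Big)\Big]\le(1+\eta)\PP(A)\le2\PP(A).
\]
By Markov's inequality, $A':=A\cap\{\sup_I|V|\le4\}$ has probability at least
$\PP(A)/2$. Given the odd coordinates, both $A'$ and $B$ are decreasing in the
even ones, and $B$ does not depend on the odd ones. Harris's inequality thus
yields $\PP(A'\cap B)\ge\PP(A')\PP(B)$. On $A'\cap B$ we have $U+|V|<0$
throughout $J\cup I$, and \eqref{onearc} follows.

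For the first inequality, take $U:=\sum_{i=0}^nu_iZ_i$ and $V:=0$. Now
$\Var U=1$, and the events $A=A'$ and $B$ are decreasing in all coordinates, so
the same argument applies for any $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{length}]
Since $|v|\ge1$, we have $|u'(x)|\le|v'(x)|\le\sum_ii\sigma_ix^{i-1}$ for
$x\ge0$. With $\sigma_i\le C(i+1)^C$, this gives
\[
\ell_n([0,x_{k_0}])\le\sum_{i\ge1}\sigma_ix_{k_0}^i\le C2^{Ck_0}=o(T_n).
\]
Up to the order of its coordinates, $u(1/x)$ is the curve obtained from the
sequence $\sigma_{n-i}/\sigma_n$ in place of $\sigma_i$. This sequence also
starts at $1$, and by Potter's bound,
\[
\frac{\sigma_{n-i}}{\sigma_n}\le C\Big(\frac{n+1}{n-i+1}\Big)^C\le C(i+1)^C.
\]
So the same estimate holds for $\ell_n([1/x_{k_0},\infty))$.

For the two remaining intervals, put $x=e^{-s}$ and
$\psi(s):=\log\sum_{i=0}^n\sigma_i^2e^{-2is}$. The probability distribution
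$\{u_i(e^{-s})^2\}$ on $\{0,\dots,n\}$ has mean $\mu=-\psi'/2$ and variance
$\psi''/4$. As $\frac d{ds}u_i(e^{-s})=(\mu-i)u_i(e^{-s})$, the element of arc
length is $\frac12\sqrt{\psi''(s)}\,ds$.

The interval $[x_{k_1},1/x_{k_1}]$ lies within $|s|\le s_1:=4T_n^{3/2}/n$, and
$\int_\RR\psi''\le2n$ because $0\le\mu\le n$. By Cauchy--Schwarz,
\[
\ell_n([x_{k_1},1/x_{k_1}])\le\tfrac12\sqrt{2s_1\cdot2n}=2T_n^{3/4}.
\]
The interval $\Jin$ lies within $1/n\le s\le1$. Both $\psi$ and $\psi'$ decay
exponentially as $s\to\infty$, so Cauchy--Schwarz and an integration by parts
give
\[
4\,\ell_n(\Jin)^2\le\int_{1/n}^1\frac{ds}s\int_0^\infty s\,\psi''(s)\,ds
=T_n\,\psi(0)=T_n\log\sum_{i=0}^n\sigma_i^2.
\]
If $\alpha\le-1$, then $\sigma_i^2\le i^{-1+o(1)}$, so the last sum is
$n^{o(1)}$ and $\ell_n(\Jin)=o(T_n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{error}]
Let $\beta=\alpha$ for the inner pieces and $\beta=0$ for the outer ones, and
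put $\theta:=(\beta+1)/4>0$. Write $D_k(x)=\sum_{i\ge0}d_{k,i}x^i$. The centered
Gaussian vectors $(d_{k,i})_k$, $i\ge0$, are independent, as they involve
disjoint sets of the variables $\xi_j,\xi_j^*$. Let $\|\cdot\|$ be the
$L^2(\PP)$ norm and abbreviate $r:=(i+1)2^{-k}$. We claim that for some positive
$\epsilon_n\to0$,
\begin{equation}\label{coef}
\sqrt{i+1}\,\|d_{k,i}\|\le\epsilon_n\,r^\theta e^{r/2}
\qquad\text{for all $i\ge0$ and $k_0<k\le k_1$}.
\end{equation}
If $r\le T_n^{5/4}$, then $i\le nT_n^{-1/4}<n/2$, and \eqref{inner} and
\eqref{outer} give
\[
\sqrt{i+1}\,\|d_{k,i}\|
=\sqrt{i+1}\;2^{-k(\beta+1)/2}\,\tau_{\beta,i}\,|\lambda-1|
\le Cr^{2\theta}|\lambda-1|,
\]
where $\lambda=\rho_i/\rho_{2^k}$ in the inner case and
$\lambda=\sigma_{n-i}/\sigma_n$ in the outer case. In both cases
$|\lambda-1|\le o(1)(r^\theta+r^{-\theta})$ uniformly, by \eqref{sv} in the
first and by uniform convergence in the second. Since
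$1+r^{2\theta}\le Ce^{r/2}$, this proves \eqref{coef} for such $r$. If
$r>T_n^{5/4}$, we bound the two terms of $d_{k,i}$ separately. As $i+1\le nr$,
the left side of \eqref{coef} is then at most $(nr)^C$, which is $o(e^{r/2})$
uniformly in this range. The claim follows.

For $x\in\pm I_k$ we have $|x|\ge1/2$ and $|x|^{i+1}\le e^{-r}$. Thus
\eqref{coef} yields
\begin{equation}\label{env}
\|d_{k,i}\|\big(|x|^i+2^{-k}i|x|^{i-1}\big)
\le\frac{4\epsilon_nw_{k,i}}{\sqrt{i+1}},
\qquad w_{k,i}:=r^\theta(1+r)e^{-r/2}.
\end{equation}
From $w_{k,i}\le C\min(r^\theta,r^{-1})$ we see that, for all $i$ and all $k$
respectively,
\begin{equation}\label{sums}
\sum_kw_{k,i}\le C,\qquad\sum_i\frac{w_{k,i}}{i+1}\le C.
\end{equation}
By independence, \eqref{env} and \eqref{sums}, both $\|D_k(x)\|$ and
$2^{-k}\|D_k'(x)\|$ are at most $C\epsilon_n$ on $\pm I_k$. The interval $I_k$
has length $2^{-k}$, and $\sup_{I_k}|D_k|\le|D_k(x_k)|+\int_{I_k}|D_k'|$, with a
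similar bound on $-I_k$. Hence $\|\sup_{\pm I_k}|D_k|\,\|\le C\epsilon_n$, and
so
\[
\EE S\le\|S\|\le C\epsilon_n\sqrt{T_n}.
\]

Finally, $S$ is the supremum of the centered Gaussian variables
$\sum_kz_kD_k(y_k)$, over $y_k\in\pm I_k$ and $\sum_kz_k^2\le1$. By independence,
\eqref{env}, Cauchy--Schwarz and \eqref{sums}, each of them has variance at most
\[
\sum_i\frac{16\epsilon_n^2}{i+1}\Big(\sum_k|z_k|w_{k,i}\Big)^2
\le C\epsilon_n^2\sum_kz_k^2\sum_i\frac{w_{k,i}}{i+1}\le C\epsilon_n^2.
\]
For all large $n$, the Borell--TIS inequality now gives
$\PP(S>\eta\sqrt{T_n})\le n^{-c\eta^2/\epsilon_n^2}$. This completes the proof,
since $\epsilon_n\to0$.
\end{proof}

\end{document}
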